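\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\T}{\mathbf T}
\newcommand{\eD}{\mathrm e}
\newcommand{\iD}{\mathrm i}
\newcommand{\dD}{\mathrm d}
\newcommand{\I}{\mathrm I}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Div}{\nabla^{\mathsf T}}
\newcommand{\cond}[1]{{\bf(D#1)}}
\newcommand{\maj}[1]{[\![#1]\!]}
\newcommand{\uU}{\underline U}
\newcommand{\uK}{\underline K}
\newcommand{\uc}{\underline c}
\newcommand{\tW}{\widetilde W}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\tQ}{\widetilde{\mathbf Q}}
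\newcommand{\bD}{\mathbf D}
\newcommand{\bDel}{\boldsymbol\Delta}
\newcommand{\bp}{\mathbf p}
\newcommand{\bu}{\mathbf u}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\sa}{\mathsf a}
\newcommand{\ssb}{\mathsf b}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\sK}{\mathsf K}
\newcommand{\sr}{\mathsf r}
\newcommand{\sv}{\mathsf v}
\newcommand{\lin}{\mathrm l}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\qd}{\mathrm q}
\newcommand{\per}{\mathrm{per}}
\newcommand{\lay}{\mathrm{lay}}

\title[Periodic waves with conservation laws in any dimension]{Sharp stability and modulation of multidimensional periodic waves in parabolic systems with conservation laws}
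\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that diffusively stable periodic traveling waves of parabolic systems with conservation laws are nonlinearly stable under critically nonlocalized perturbations in every dimension $d\geq2$, with sharp decay in $L^p$ for all $d<p\leq\infty$. We also validate the Whitham modulation system, up to a remainder that is smaller by the optimal factor $t^{-1/2}$. For analytic nonlinearities, stability requires no spatial decay: we only ask that the modulus of the Fourier transform of the perturbation be small in a norm of Fefferman type. Conversely, for an explicit system, violating this condition allows finite-time blow-up. This extends the critical theory of Rodrigues and Wheeler \cite{RW} and settles the questions left open there on higher dimensions and on asymptotic behavior.

\vspace{0.5em}

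{\small\noindent{\bf Keywords:} periodic traveling waves; parabolic systems; nonlinear stability; modulation.}

\vspace{0.5em}

{\small\noindent{\bf AMS Subject Classifications:} 35B35, 35K40, 35C07, 35B40, 35B10, 35B44.}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The stability theory of genuinely multidimensional periodic traveling waves was started by Melinand and Rodrigues \cite{MR} for reaction-diffusion systems, and extended by Rodrigues and Wheeler \cite{RW} to systems that contain conservation laws. We pursue it in any dimension $d\geq2$ for
\begin{equation}\label{eq:rdc}
\cW_t=\Delta\cW+\Div G(\cW)+f(\cW)\,,\qquad \cW(t,x)\in\R^n\,,\quad x\in\R^d\,,
\end{equation}
with smooth $G:\R^n\to\R^{d\times n}$ and $f:\R^n\to\R^n$. Gradients are matrices with $d$ rows, and $\Div$ is the divergence. We write $g^{\rm c}$ for the first $r\geq0$ components of $g$, and assume $f^{\rm c}\equiv0$.

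We fix a traveling wave $\uU(\uK\tp(x-t\uc))$, where $\uK$ is invertible, $\uU$ is smooth and $\Z^d$-periodic, and $\partial_1\uU,\dots,\partial_d\uU$ are linearly independent. For periodic $g$ we set $\langle g\rangle:=\int_{[0,1]^d}g^{\rm c}$. After subtracting a constant from the unknown we may, and do, assume $\langle\uU\rangle=0$.

\subsection*{Bloch symbols}

In the frame $\cW(t,x)=W(t,\uK\tp(x-t\uc))$, the profile $\uU$ is a steady solution of
\begin{equation}\label{eq:rd}
W_t=\Div\big(A\nabla W+H(W)\big)+f(W)\,,\qquad A:=\uK\tp\uK\,,\quad H(W):=\uK\tp\big(G(W)+\uc\,W\tp\big)\,.
\end{equation}
Let $L$ be the linearization of the right-hand side at $\uU$. Its Bloch symbols $L_\xi:=\eD^{-\iD\xi\cdot x}L\,\eD^{\iD\xi\cdot x}$ act on $\Z^d$-periodic functions. The Floquet exponent $\xi$ varies in $\T:=[-\pi,\pi)^d$, which we identify with $\R^d/2\pi\Z^d$ when taking convolutions.

\subsection*{Diffusive spectral stability}

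Our spectral assumptions are those of \cite{RW}.
\begin{enumerate}
\item[\cond1] The only spectrum of $L_0$ on $\iD\R$ is the eigenvalue $0$, and its algebraic multiplicity is $d+r$.
\item[\cond2] If $\xi\neq0$, then $\sigma(L_\xi)$ lies in the open left half-plane.
\end{enumerate}
For small $\xi$, let $\Pi_\xi$ be the spectral projector of $L_\xi$ on its $d+r$ small eigenvalues. Choose a basis of its range that is smooth in $\xi$ and begins with $\partial_1\uU,\dots,\partial_d\uU$ when $\xi=0$, and let $\bD_\xi$ be the matrix of $L_\xi$ in this basis. Conservation laws typically create Jordan blocks in $\bD_0$. They are removed by setting
\[
\Gamma_\xi:=\operatorname{diag}(|\xi|\,\I_d,\I_r)\,,\qquad \bDel_\xi:=\Gamma_\xi\bD_\xi\Gamma_\xi^{-1}\,,\qquad\bDel_0:=0\,.
\]
\begin{enumerate}
\item[\cond3] There are $C,\theta>0$ such that $\|\eD^{t\bDel_\xi}\|\leq C\eD^{-\theta t|\xi|^2}$ for all small $\xi$ and all $t\geq0$.
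\end{enumerate}

\subsection*{Space-modulated stability}

As in \cite{JNRZ,MR,RW}, solutions are compared with $\uU$ after a change of variables $\Phi=\operatorname{Id}-\phi$, and only derivatives of the phase $\phi$ are required to be small. We use two residuals,
\begin{equation}\label{eq:VZ}
V:=W\circ\Phi-\uU\,,\qquad Z:=\det(\nabla\Phi)\;W\circ\Phi-\uU\,.
\end{equation}
The first is the usual one. The second is the one whose first $r$ components are conserved.

Condition~\cond3 is a bound at fixed $\xi$ that says nothing on oscillations, so we measure perturbations through the modulus of their Bloch transform. Fix $s>d/2$. When
\begin{equation}\label{eq:Bloch}
g(x)=\int_\T\eD^{\iD\xi\cdot x}\,\check g(\xi,x)\,\dD\nu(\xi)
\end{equation}
with $\nu$ a finite positive measure and $\check g\in L^1(\nu;H^s_\per)$, we call the measure
\[
\maj{g}:=\|\check g(\xi,\cdot)\|_{H^s_\per}\,\dD\nu(\xi)
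\]
the \emph{majorant} of $g$. It does not depend on the choice of $\nu$. For $g\in H^s(\R^d)$ it is a function in $L^2(\T)$, and for a trigonometric polynomial it is a sum of Dirac masses. Localization is measured by the spaces
\[
\cB_{p_0}:=L^{p_0',\infty}(\T)\quad(1\leq p_0<\infty)\,,\qquad\cB_\infty:=\{\text{finite measures on }\T\}\,,
\]
where $p_0'$ is the conjugate exponent and $L^{\infty,\infty}=L^\infty$. The condition $\maj g\in\cB_{p_0}$ scales like $g\in L^{p_0}$.

For $N\in\{1,2,4,\dots\}$, let $\cQ_N$ be the partition of $\T$ into half-open cubes of side $\pi/N$, and let $\xi_Q$ be the center of $Q$. The critical quantity is
\begin{equation}\label{eq:Fef}
[\mu]_*:=\sup_N\Big(\sum_{Q\in\cQ_N}\frac{\mu(Q)^2}{|\xi_Q|^2}\Big)^{1/2}\,.
\end{equation}
Its finiteness is Fefferman's condition for $\mu/|\xi|$ to be the Fourier transform of a $BMO$ function; see \cite{SS}. We shall not use this interpretation. With an initial datum $W_0$ and a $\cC^1$ initial phase $\phi_0$ we associate $(V_0,Z_0)$ through \eqref{eq:VZ}, and the two measures
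\[
\mu:=\maj{(Z_0,\nabla\phi_0)}\,,\qquad\mu_*:=\big(|\widehat{\nabla\phi_0}|+|\widehat{Z_0^{\rm c}}|\big)\big|_\T\,.
\]
Thus $\mu_*\lesssim\mu$, and $\mu_*$ only sees the low frequencies of the wavevectors and of the conserved quantities.

\subsection*{Main results}

Let us recall what is known. In dimension one, stability and modulation are established in \cite{JNRZ}. Without conservation laws, bounded \cite{dR,AdR} and subharmonic \cite{JP} perturbations of one-dimensional waves have been treated. For plane waves under localized perturbations in higher dimension, see \cite{JZ}. For genuinely two-dimensional waves, \cite{MR} covers stability and modulation when $r=0$. When $r\geq1$, Theorem~1.1 of \cite{RW} proves stability for $d=2$ when $V_0$ is small in $H^2\cap W^{2,4}$ and $\Delta\phi_0$ is small in $L^1\cap W^{1,4}$, with a logarithmic loss in $L^\infty$. The appendix of \cite{RW} treats $d=3$, with the expected rate for $3<p<6$, and explains why its method stops there. We are not aware of later progress on this problem.

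\begin{theorem}[Stability]\label{th:main}
Let $d\geq2$, $s>d/2$ and $1\leq p_0\leq\infty$, and assume \cond1-\cond2-\cond3. If $p_0=\infty$, assume also that $G$ and $f$ are real-analytic near the range of $\uU$. There are $\eps_0,C>0$ such that, if
\[
E_0:=\|\mu\|_{\cB_{p_0}}+[\mu_*]_*\leq\eps_0\,,
\]
then the solution of \eqref{eq:rd} with datum $W_0$ is global, and there is a phase $\phi$ with $\phi(0)=\phi_0$ such that
\begin{equation}\label{eq:Linf}
\|W(t,\cdot-\phi(t,\cdot))-\uU\|_{L^\infty}+\|\nabla\phi(t)\|_{L^\infty}\leq\frac{C\,E_0}{(1+t)^{\frac12}}\,,\qquad t\geq0\,.
\end{equation}
Moreover, without further smallness,
\begin{enumerate}
\item for every $p\geq2$ with $p_0<p\leq\infty$,
\[
\|W(t,\cdot-\phi(t,\cdot))-\uU\|_{L^p}+\|\nabla\phi(t)\|_{L^p}\leq C_p\,E_0\,(1+t)^{-\frac d2\left(\frac1{p_0}-\frac1p\right)}\,,\qquad t\geq0\,;
\]
\item for almost every $t\geq1$, both bounds also hold for $\phi_t$ and for each spatial derivative of $(V,\nabla\phi,\phi_t)$.
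\end{enumerate}
\end{theorem}

If $p_0\leq d$, then $[\mu_*]_*\lesssim\|\mu\|_{\cB_{p_0}}$ (Lemma~\ref{l:embed}). The choice $p_0=d$ is the critical regime, and $p_0=1$ gives maximal decay. The choice $p_0=\infty$ allows perturbations that do not decay in space. For instance, since $[\mu_*]_*\leq2\int|\xi|^{-1}\dD\mu_*$, it covers quasi-periodic perturbations, and subharmonic ones uniformly in their period. In classical norms we obtain the following.

\begin{corollary}[Critical decay]\label{c:crit}
Assume \cond1-\cond2-\cond3. Let $\phi_0$ be sublinear, in the sense that $\widehat{\nabla\phi_0}=\iD\xi|\xi|^{-d}\,\widehat g\,\tp$ with $g=(-\Delta)^{d/2}\phi_0$. If
\[
\mathcal E_0:=\|W_0(\cdot-\phi_0)-\uU\|_{H^s}+\|(-\Delta)^{d/2}\phi_0\|_{L^1\cap H^{s+1-d}}
\]
is small enough, then Theorem~\ref{th:main} applies with $p_0=d$ and $E_0\lesssim\mathcal E_0$. In particular the decay rate in $L^p$ is $(1+t)^{-\left(\frac12-\frac d{2p}\right)}$ for all $d<p\leq\infty$.
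\end{corollary}

The critical data of \cite{RW} are included: take $s=3/2$ when $d=2$, since $L^1\cap W^{1,4}\subset H^{1/2}$, and $s=2$ when $d=3$. The only critical estimates of \cite{RW} that we do not recover are those on $\phi_t$ and on higher derivatives during $0\leq t\leq1$, which use the extra regularity assumed there.

We turn to asymptotic behavior. Nearby waves are parametrized by $\bp=(\kappa,m)\in\R^{d\times d}\times\R^r$, the values of $\nabla\phi$ and $\langle Z\rangle$. They have profile $U^\bp$, phase $\kappa\tp x+t\,\Omega(\bp)$ and averaged flux $F(\bp)$; see Subsection~\ref{s:profile}. In the coordinates attached to the phase, the modulation system reads
\begin{equation}\label{eq:W}
\partial_t\begin{pmatrix}\phi\\ m\end{pmatrix}
=\begin{pmatrix}\Omega(\nabla\phi,m)\\ \Div F(\nabla\phi,m)\end{pmatrix}
+\Lambda[\nabla]\begin{pmatrix}\phi\\ m\end{pmatrix}-\gamma\,\Delta^2\begin{pmatrix}\phi\\ m\end{pmatrix}\,.
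\end{equation}
The first term is Whitham's averaged system. The constant-coefficient operator $\Lambda[\nabla]$ is the viscous correction read on the expansion of $\bD_\xi$; see Subsection~\ref{s:W}. The last term only serves to make \eqref{eq:W} well-posed at high frequencies, about which \cond3 is silent. Below $\chi$ is the low-frequency cut-off fixed in Subsection~\ref{s:side}.

\begin{theorem}[Modulational behavior]\label{th:mod}
In Theorem~\ref{th:main} take $p_0=d$, and fix $\gamma$ large enough. If $E_0$ is small enough, then \eqref{eq:W} has a global solution $(\phi^W,m^W)$ with datum $\chi(-\iD\nabla)(\phi_0,Z_0^{\rm c})$. With $\bp^W:=(\nabla\phi^W,m^W)$, for all $d<p\leq\infty$ and $t\geq0$,
\begin{align*}
\big\|W(t,\cdot-\phi(t,\cdot))-U^{\bp^W(t,\cdot)}(\cdot)\big\|_{L^p}+\|\nabla(\phi-\phi^W)(t)\|_{L^p}&\leq C_p\,E_0\,(1+t)^{-\left(1-\frac d{2p}\right)}\,,\\
\|(\phi-\phi^W)(t)\|_{L^p}&\leq C_p\,E_0\,(1+t)^{-\left(\frac12-\frac d{2p}\right)}\,.
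\end{align*}
\end{theorem}

For $d=2$ the remainder is $(1+t)^{-(1-1/p)}$. In \cite{RW} a rough computation suggests $(1+t)^{-1/2}$ and the question is left open. Our last result shows that, under \cond1-\cond2-\cond3 alone, neither the class of data nor the rates can be improved.

\begin{theorem}[Optimality]\label{th:opt}
For each $d\geq2$ there are a system \eqref{eq:rdc} with polynomial nonlinearities and a wave satisfying \cond1-\cond2-\cond3 with the following properties. In all of them $\phi_0=0$.
\begin{enumerate}
\item There is $C_0$ such that, for every even nonnegative $\lambda\in L^1(\T)$ with $[\lambda]_*>C_0$, one can find $N$ and a smooth datum such that $\mu(Q)\leq\lambda(Q)$ for all $Q\in\cQ_N$ and the solution blows up in finite time.
\item For any $p>d$ and $j\in\N$, blow-up occurs for some $V_0\in\cC_c^\infty$ arbitrarily small in $W^{j,p}$.
\item For some data with $p_0=d$ and arbitrarily small $E_0$, and every $d<p\leq\infty$, the rate of Theorem~\ref{th:main}(1) and the first rate of Theorem~\ref{th:mod} are attained. This holds for any choice of a phase with $\|\nabla\phi\|_{L^\infty}\leq\frac12$ and of modulation parameters.
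\item The rate in \eqref{eq:Linf} fails for some $V_0$ whose components are first derivatives of a function $h$ that is arbitrarily small in any given $W^{j,\infty}$.
\end{enumerate}
\end{theorem}

Part (1) is a converse to Theorem~\ref{th:main}, up to the size of the constant and to moving Fourier mass inside the cubes of $\cQ_N$. Part (4) shows that the moduli in $\mu_*$ cannot be dropped: smallness in $BMO^{-1}$, as in \cite{KT}, does not imply \eqref{eq:Linf}.

The proofs rest on two observations. First, the equation for $Z$ has an exact conservative structure. The commutator terms that are the main difficulty in \cite{RW} therefore never appear. A one-dimensional form of this cancellation is present in \cite{JNRZ}. Second, on unit time intervals and at fixed $\xi$, the whole problem is dominated by a scalar convolution inequality for positive measures on $\T$. That inequality sees neither dispersion nor the dimension.

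Fourier majorants are a classical tool for the Navier--Stokes equations \cite{LJS,LR}. They have been used to obtain bounds that are uniform with respect to rotation \cite{GIMS,IT}. The norms and the proof of Lemma~\ref{l:scalar} transpose to the Fourier side those of Koch and Tataru \cite{KT}. The blow-up examples use the complex Burgers equation, as in \cite{PS}, and part (4) comes from the diffusion waves of \cite{HZ}. The phase separation and the blow-up of Jordan blocks by $\Gamma_\xi$ are taken from \cite{JNRZ,MR,RW}.

\subsection*{Perspectives}

An $L^\infty$ theory for multidimensional patterns is listed as open in \cite[\S7.2]{AdR}. The case $p_0=\infty$ of Theorem~\ref{th:main} is a partial answer, and Theorem~\ref{th:opt}(4) is an obstruction to a general one. We do not know whether analyticity can be removed when $p_0=\infty$, and we do not prove a modulation result for non-decaying data. Theorem~\ref{th:opt} concerns the whole class of systems; a particular system may tolerate larger perturbations.

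\subsection*{Outline}

Section~\ref{s:prelim} collects facts on majorants, the equation for $Z$, and the structure of nearby waves and of the critical spectrum. Section~\ref{s:lin} contains the linear estimates. Theorem~\ref{th:main} and Corollary~\ref{c:crit} are proved in Section~\ref{s:nl}, Theorem~\ref{th:mod} in Section~\ref{s:mod}, and Theorem~\ref{th:opt} in Section~\ref{s:opt}.

\section{Preliminaries}\label{s:prelim}

Implicit constants depend only on the system, the wave, $s$ and the exponents involved. The constant $\theta>0$ may be decreased finitely many times. We write $\cB=\cB_{p_0}$.

\subsection{Basic facts about majorants}\label{s:maj}

For $k\in\N$, let $I_k=[k,k+1]$ and
\[
E^s_k:=L^2(I_k;H^{s+1})\cap H^1(I_k;H^{s-1})\hookrightarrow\cC(I_k;H^s)\,.
\]
Majorants of functions of $(t,x)$ on $I_k$ are defined as before, with the norm of $H^s_\per$ replaced by the periodic version of the norm of $E^s_k$, $\cC(I_k;H^s)$ or $L^2(I_k;H^s)$. The time norm is thus taken at fixed $\xi$. When several measures occur, we use a common $\nu$ and identify measures with their densities.

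Since $H^s_\per$ is an algebra, multiplying two integrals \eqref{eq:Bloch} gives
\begin{equation}\label{eq:prod}
\maj{gh}\lesssim\maj g*\maj h\,.
\end{equation}
Here the reduction of a sum of exponents modulo $2\pi$ costs a factor $\eD^{2\pi\iD y\cdot x}$ with $y\in\{-1,0,1\}^d$, which is bounded on $H^s_\per$. The same bound holds when $g$ is measured in $\cC(I_k;H^s)$, and both $h$ and $gh$ are measured in $\cC(I_k;H^s)$ or in $L^2(I_k;H^s)$.

Let $\rho\in\cC_c^\infty(\R^d)$ and $\rho_y:=\rho(\cdot-y)$ for $y\in\Z^d$. By \eqref{eq:Bloch}, the functions $\rho\,g(\cdot+y)$ are the Fourier coefficients of the $H^s$-valued measure $\rho\,\eD^{\iD\xi\cdot x}\check g\,\dD\nu$. The Hausdorff--Young inequality with values in a Hilbert space gives
\begin{equation}\label{eq:HY}
\|g\|_{L^p}+\big\|(\|\rho_yg\|_{H^s})_y\big\|_{\ell^p}\lesssim\big\|\maj g\big\|_{L^{p'}}\,,\qquad2\leq p\leq\infty\,,
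\end{equation}
where the right-hand side is the total mass if $p=\infty$. Conversely, if $\sum_y\rho_y=1$, periodization gives
\begin{equation}\label{eq:l1}
\maj g\lesssim\Big(\sum_y\|\rho_yg\|_{H^s}\Big)\,\dD\xi\,.
\end{equation}
The bound on local norms in \eqref{eq:HY}, and \eqref{eq:l1}, also hold for the Hilbert norms $E^s_k$ and $L^2(I_k;H^s)$.

We equip $\cB$ with a translation-invariant lattice norm, so that $\|\mu*\mu'\|_\cB\leq\|\mu\|_\cB\,\mu'(\T)$. For $p>p_0$,
\begin{equation}\label{eq:ball}
\|\mu\|_{L^{p'}(|\xi|\leq\delta)}\lesssim\delta^{d\left(\frac1{p_0}-\frac1p\right)}\|\mu\|_\cB\,.
\end{equation}
To turn localization into decay we use the weights
\[
\varpi_k(\xi):=(1+\sqrt k\,|\xi|)^{d+2}\,.
\]
They satisfy $\varpi_k(\xi+\eta)\leq\varpi_k(\xi)\varpi_k(\eta)$ on the torus and $\varpi_k\leq\varpi_j\varpi_{k-j}$. Summing \eqref{eq:ball} over dyadic $\delta$ gives
\begin{equation}\label{eq:decay}
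\big\||\xi|^\iota\mu\big\|_{L^{p'}}\lesssim(1+k)^{-\frac\iota2-\frac d2\left(\frac1{p_0}-\frac1p\right)}\|\varpi_k\mu\|_\cB\,,\qquad\iota\in\{0,1\}\,,\quad p>p_0\,.
\end{equation}

For $Q\in\cQ_N$ and $\xi\in Q$ we have $|\xi-\xi_Q|\leq\sqrt d\,\pi/(2N)\leq|\xi_Q|$. Hence
\begin{equation}\label{eq:cube}
|\xi|\leq2|\xi_Q|\,,\qquad\eD^{-\theta k|\xi|^2}\lesssim\eD^{-\theta k|\xi_Q|^2/2}\quad\text{when }k\leq N^2\,.
\end{equation}

\begin{lemma}\label{l:embed}
One has $[\mu]_*\lesssim\|\mu\|_{\cB_d}$.
\end{lemma}

\begin{proof}
Take $p=2d$, so that $p'<2$. By H\"older's inequality, $\mu(Q)\lesssim N^{-1/2}\|\mu\|_{L^{p'}(Q)}$. By $\ell^{p'}\subset\ell^2$ and \eqref{eq:ball}, the cubes with $\delta\leq|\xi_Q|<2\delta$ contribute at most $C(N\delta)^{-1}\|\mu\|^2_{\cB_d}$ to the sum in \eqref{eq:Fef}. It remains to sum over dyadic $\delta\gtrsim1/N$.
\end{proof}

\subsection{Conservative separation of the phase}\label{s:Piola}

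Let $\|\nabla\phi\|_{L^\infty}\leq\frac12$, so that $\Phi(t,\cdot)$ is a diffeomorphism. Set $J=\det\nabla\Phi$, $B=(\nabla\Phi)^{-1}$ and $\tW=W\circ\Phi=(\uU+Z)/J$. By the chain rule, testing \eqref{eq:rd} against a function $\vartheta$ is the same as testing
\begin{equation}\label{eq:Z}
Z_t=\Div\cF+\cS\,,\qquad\cF:=JB\tp\big(AB\nabla\tW+H(\tW)-\phi_t\tW\tp\big)\,,\qquad\cS:=Jf(\tW)
\end{equation}
against $\vartheta\circ\Phi$. This only requires that $(Z,\nabla\phi)$ be continuous and that $(\nabla Z,\nabla^2\phi,\phi_t)$ be locally in $L^2_tL^\infty_x$.

Set
\[
u:=(Z,\nabla\phi)\,,\qquad\bu:=(u,\nabla u,\phi_t)\,.
\]
The pair $(\cF,\cS)$ is a smooth function of $(x,\bu)$, periodic in $x$ and affine in $(\nabla u,\phi_t)$. We split it into its value at $\bu=0$, its linear part $(\cF_\lin,\cS_\lin)$, and a remainder $\cN=(\cN_f,\cN_s)$. Then
\begin{equation}\label{eq:N}
\cN=\cM(x,u)\,\bu\,,\qquad\cM(x,0)=0\,,\qquad\cN_s^{\rm c}=0\,,
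\end{equation}
with $\cM$ smooth and periodic in $x$. Also $\cS_\lin^{\rm c}=0$, and $\cF_\lin$ is the sum of $A\nabla Z+\dD H(\uU)Z-\phi_t\uU\tp$ and of terms linear in $(\nabla\phi,\nabla^2\phi)$.

To first order in $(Z,\phi)$ one has $W-\uU=Z+\cI\phi$, where
\[
\cI\phi:=\Div(\phi\,\uU\tp)=(\phi\cdot\nabla)\uU+(\Div\phi)\,\uU\,.
\]
Linearizing the equivalence between \eqref{eq:rd} and \eqref{eq:Z} thus gives
\begin{equation}\label{eq:linpart}
\Div\cF_\lin+\cS_\lin=L(Z+\cI\phi)-\cI\phi_t\,,
\end{equation}
and \eqref{eq:Z} becomes
\begin{equation}\label{eq:main}
(\partial_t-L)(Z+\cI\phi)=\Div\cN_f+\cN_s\,.
\end{equation}
By \eqref{eq:linpart}, $L\cI$ is a differential operator with periodic coefficients acting on $\nabla\phi$. We denote its zeroth-order part by $\cC$. In particular only derivatives of $\phi$ occur in \eqref{eq:main}.

\subsection{Profile variations}\label{s:profile}

For periodic $g$,
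\begin{equation}\label{eq:meanL}
\langle L_\xi g\rangle=\iD\xi\tp\langle\dD H(\uU)g\rangle-(\xi\cdot A\xi)\langle g\rangle\,.
\end{equation}
So $\langle\cdot\rangle$ vanishes on the range of $L_0$, which contains $\ker\Pi_0$, and $\langle g\rangle=\langle\Pi_0g\rangle$. By \cond1, the kernel of $\langle\cdot\rangle$ within the range of $\Pi_0$ has dimension $d$, and is therefore spanned by the $\partial_\ell\uU$. Write $c=(c',c'')\in\C^d\times\C^r$. We can then choose a real isomorphism $\bQ_0$ from $\C^{d+r}$ to the range of $\Pi_0$ with
\[
\bQ_0(c',0)=(c'\cdot\nabla)\uU\,,\qquad\langle\bQ_0c\rangle=c''\,.
\]

Given a small $\bp=(\kappa,m)$, we look for a solution of \eqref{eq:main} with $\phi=\kappa\tp x+t\Omega$ and $Z=\cZ(x)$ periodic, $\Pi_0\cZ=\bQ_0(0,m)$. The equation is
\begin{equation}\label{eq:profile}
(\Omega\cdot\nabla)\uU-L_0\cZ-\cC\kappa=\Div\cN_f+\cN_s\,.
\end{equation}
Each side lies in $\{\langle\cdot\rangle=0\}=\ker\Pi_0\oplus\operatorname{span}(\partial_\ell\uU)$. The map $(\cZ,\Omega)\mapsto(\Omega\cdot\nabla)\uU-L_0\cZ$ is an isomorphism from $(\ker\Pi_0\cap H^{s+1}_\per)\times\R^d$ onto the part of this space lying in $H^{s-1}_\per$. The implicit function theorem and elliptic regularity provide smooth maps $\cZ(\bp)$ and $\Omega(\bp)$ that vanish at $\bp=0$. This is the family of waves of \cite[Section~2.2]{RW} in our variables.

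Let $\cF^\bp$ and $\cN^\bp$ be the values of $\cF$ and $\cN$ on this solution, and set
\[
U^\bp:=\frac{\uU+\cZ(\bp)}{\det(\I-\kappa)}\,,\qquad F(\bp):=\langle\cF^\bp\rangle\,.
\]
With $M=\langle U^\bp\rangle$ we have $m=JM$ and $F=JB\tp(\langle H(U^\bp)\rangle-\Omega M\tp)$. So, by the computation leading to \eqref{eq:Z}, the equation $m_t=\Div F$ is the averaged conservation law $M_t=\Div\langle H(U^\bp)\rangle$ pulled back by $\Phi$.

For $\cZ$, $\Omega$ and $F$, the index $\lin$ denotes the part linear in $\bp$, and the index $\nl$ the Taylor remainder of order two. We extend linear parts to complex $\bp$. From \eqref{eq:profile} and $\langle\uU\rangle=0$,
\begin{gather}
L_0\cZ_\lin+\cC\kappa=(\Omega_\lin\cdot\nabla)\uU\,,\qquad\langle\cZ_\lin\rangle=m\,,\qquad\cZ_\lin(0,m)=\bQ_0(0,m)\,,\label{eq:plin}\\
\Div\cN^\bp_f+\cN^\bp_s=(\Omega_\nl\cdot\nabla)\uU-L_0\cZ_\nl\,,\qquad\Pi_0\cZ_\nl=0\,,\qquad F_\nl=\langle\dD H(\uU)\cZ_\nl+\cN^\bp_f\rangle\,.\label{eq:pnl}
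\end{gather}

\subsection{Side-band structure}\label{s:side}

Let $\cI_\xi$ be the Bloch symbol of $\cI$, and set
\[
\bp_\xi(c):=(\iD\xi\,c'{}\tp,c'')\,,\qquad\cT_\xi c:=\cI_\xi c'+\cZ_\lin(\bp_\xi(c))\,,\qquad\bQ_\xi:=\Pi_\xi\cT_\xi\,.
\]
The norms of $\bp_\xi(c)$ and $\Gamma_\xi c$ are comparable. By \eqref{eq:plin}, $\cT_0=\bQ_0$. So, for small $\xi$, $\bQ_\xi$ is a smooth basis of the range of $\Pi_\xi$, and $\bQ_{-\xi}=\overline{\bQ_\xi}$. Define $\tQ_\xi$ by $\Pi_\xi=\bQ_\xi\tQ_\xi$. From now on $\bD_\xi=\tQ_\xi L_\xi\bQ_\xi$.

Condition~\cond3 does not depend on the basis. Indeed a transition matrix and its inverse have a lower left block of size $O(|\xi|)$, so they stay bounded after conjugation by $\Gamma_\xi$.

We fix a small $\xi_0\in(0,1)$, and a smooth real even function $\chi$ that is supported in $\{|\xi|\leq\xi_0\}$ and equals $1$ on $\{|\xi|\leq\xi_0/2\}$. Since the last $r$ components of $\tQ_0g$ are $\langle g\rangle$,
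\begin{equation}\label{eq:key}
\Gamma_\xi\tQ_\xi g=(0,\langle g\rangle)+O(|\xi|\,\|g\|_{L^2})\,.
\end{equation}

\begin{lemma}\label{l:side}
For $|\xi|\leq\xi_0$ the following hold, the first one in every $H^\sigma_\per$.
\begin{enumerate}
\item $\bQ_\xi c=\cT_\xi c+O(|\xi|\,|\Gamma_\xi c|)$.
\item $\bD_\xi c=\big(\Omega_\lin(\bp_\xi(c))+O(|\xi|\,|\Gamma_\xi c|)\,,\ \iD\xi\tp F_\lin(\bp_\xi(c))+O(|\xi|^2|\Gamma_\xi c|)\big)$. In particular $\|\bDel_\xi\|\lesssim|\xi|$ and $\Gamma_\xi\bD_\xi=\bDel_\xi\Gamma_\xi$.
\item Both $\tQ_\xi\cI_\xi c'$ and $\tQ_\xi(c'\cdot\nabla)\uU$ are of the form $\big(c'+O(|\xi||c'|),\,O(|\xi|^2|c'|)\big)$.
\item $\Gamma_\xi\tQ_\xi\big((\nabla+\iD\xi)\tp\cN^\bp_f+\cN^\bp_s\big)=\Gamma_\xi\big(\Omega_\nl(\bp),\iD\xi\tp F_\nl(\bp)\big)+O(|\xi|^2|\bp|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $\cC$ and \eqref{eq:plin},
\begin{equation}\label{eq:LT}
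L_\xi\cT_\xi c=\big(\Omega_\lin(\bp_\xi(c))\cdot\nabla\big)\uU+O(|\xi|\,|\Gamma_\xi c|)\,.
\end{equation}
Now $(\I-\Pi_\xi)\partial_\ell\uU=O(|\xi|)$, and $L_\xi$ is uniformly invertible on $\ker\Pi_\xi$. Applying $\I-\Pi_\xi$ to \eqref{eq:LT} proves (1). Applying $\tQ_\xi$ gives $\bD_\xi c=(\Omega_\lin,0)+O(|\xi|\,|\Gamma_\xi c|)$. This is the first half of (2), and it shows $|\Gamma_\xi\bD_\xi c|\lesssim|\xi|\,|\Gamma_\xi c|$.

For the second half, apply $\langle\cdot\rangle$ to $\bQ_\xi\bD_\xi c=L_\xi\bQ_\xi c$. Since $\langle\cT_\xi c\rangle=c''$ for all $c$, part (1) shows that the left-hand side is $(\bD_\xi c)''+O(|\xi|^2|\Gamma_\xi c|)$. By (1) and \eqref{eq:meanL}, the right-hand side is $\langle L_\xi\cT_\xi c\rangle+O(|\xi|^2|\Gamma_\xi c|)$. By \eqref{eq:linpart}, $\langle L_\xi\cT_\xi c\rangle$ is $\iD\xi\tp$ times the average of the symbol of $\cF_\lin$, evaluated at $(\cZ_\lin(\bp_\xi(c)),c')$ with $\phi_t=0$. The term in $\phi_t$ has zero average anyway, so this average is $F_\lin(\bp_\xi(c))+O(|\xi|\,|\Gamma_\xi c|)$.

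For (3), note that $\tQ_\xi\cT_\xi(c',0)=(c',0)$. Each of $\cI_\xi c'$ and $(c'\cdot\nabla)\uU$ differs from $\cT_\xi(c',0)$ by some $g=O(|\xi||c'|)$ with $\langle g\rangle=0$.

For (4), use \eqref{eq:pnl} to write
\[
(\nabla+\iD\xi)\tp\cN^\bp_f+\cN^\bp_s=(\Omega_\nl\cdot\nabla)\uU-L_\xi\cZ_\nl+g\,,\qquad g:=\iD\xi\tp\cN^\bp_f+(L_\xi-L_0)\cZ_\nl\,.
\]
The first term is handled by (3). The second contributes $-\bDel_\xi\Gamma_\xi\tQ_\xi\cZ_\nl=O(|\xi|^2|\bp|^2)$, because $\tQ_0\cZ_\nl=0$. Finally $g=O(|\xi||\bp|^2)$, and $\langle g\rangle=\iD\xi\tp F_\nl$ by \eqref{eq:meanL} and \eqref{eq:pnl}. We conclude with \eqref{eq:key}.
\end{proof}

\section{Linear estimates}\label{s:lin}

\subsection{Linear phase separation}

In this subsection $\cN=(\cN_f,\cN_s)$ is a given real source with $\cN_s^{\rm c}=0$. We let $\maj\cN_k$ be its majorant in $L^2(I_k;H^s)$. We let $\maj\bu_k$ be the majorant of $(u,\phi_t)$ in $E^s_k\times L^2(I_k;H^s)$. It controls $u$ in $\cC(I_k;H^s)$ and $\bu$ in $L^2(I_k;H^s)$. Set
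\[
\sK_k(\xi):=|\xi|\,\eD^{-\theta k|\xi|^2}+\eD^{-\theta k}\,.
\]

\begin{proposition}\label{p:lin}
Assume that $\mu$ and the $\ssb_k:=\maj\cN_k$ are finite measures and that $\mu_*(\{0\})=0$. Then \eqref{eq:main} has a real solution $(Z,\phi)$ with datum $(Z_0,\phi_0)$, depending linearly on $(Z_0,\phi_0,\cN)$, such that
\begin{equation}\label{eq:v}
\maj\bu_k\lesssim\sv_k:=\eD^{-\theta k|\xi|^2}\mu_*+\sK_k\,\mu+\sum_{j\leq k}\sK_{k-j}\,\ssb_j\,.
\end{equation}
\end{proposition}

\begin{proof}
We work at fixed $\xi$. Let $z_0=\check Z_0(\xi,\cdot)$. The Bloch transform of $\nabla\phi_0$ is curl-free, and has zero mean if $\xi=0$. It can therefore be written $(\nabla+\iD\xi)\varphi_0$. With $\bar\varphi_0$ the mean of $\varphi_0$, taken to be $0$ if $\xi=0$,
\[
\|z_0\|_{H^s}+\|\varphi_0-\bar\varphi_0\|_{H^{s+1}}+|\xi||\bar\varphi_0|\lesssim\mu\,,\qquad|\xi||\bar\varphi_0|+|\langle z_0\rangle|\lesssim\mu_*\,.
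\]
Let $w$ solve
\[
w_t=L_\xi w+g\,,\qquad g:=(\nabla+\iD\xi)\tp\check\cN_f+\check\cN_s\,,\qquad w(0)=z_0+\cI_\xi\varphi_0\,.
\]
For $|\xi|\leq\xi_0$ put $c:=\tQ_\xi w$. Define
\[
\varphi^\lay(t):=\eD^{t(\Delta_\xi-1)}\big(\varphi_0-\chi(\xi)c'(0)\big)\,,\qquad\varphi:=\chi(\xi)c'+\varphi^\lay\,,\qquad z:=w-\cI_\xi\varphi\,,
\]
where $\Delta_\xi$ is the Bloch symbol of the Laplacian. Then $(z,\varphi)$ solves the Bloch version of \eqref{eq:main} with datum $(z_0,\varphi_0)$.

By \cond1, \cond2, analyticity of the semigroups and compactness in $\xi$, the operators $\eD^{tL_\xi}$ for $|\xi|\geq\xi_0/2$ and $\eD^{tL_\xi}(\I-\Pi_\xi)$ for $|\xi|\leq\xi_0$ have norm $O(\eD^{-\theta t})$ on $H^s_\per$. The standard energy estimate also gives $\|w\|_{E^s_k}\lesssim\|w(k)\|_{H^s}+\|g\|_{L^2(I_k;H^{s-1})}$. Set
\begin{equation}\label{eq:r}
\sr_k:=\eD^{-\theta k}\mu+\sum_{j\leq k}\eD^{-\theta(k-j)}\ssb_j\leq\sv_k\,.
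\end{equation}
If $|\xi|\geq\xi_0/2$, these facts give $\|w\|_{E^s_k}+\|\varphi\|_{E^{s+1}_k}\lesssim\sr_k$, which implies the claim there.

Now let $|\xi|\leq\xi_0/2$. By Lemma~\ref{l:side}(3) and \eqref{eq:key},
\begin{equation}\label{eq:c0}
|c'(0)-\bar\varphi_0|\lesssim\mu\,,\qquad\big|\Gamma_\xi\big(c(0)-(\bar\varphi_0,\langle z_0\rangle)\big)\big|\lesssim|\xi|\,\mu\,.
\end{equation}
Moreover $\|(\I-\Pi_\xi)w(0)\|_{H^s}\lesssim\mu$, because $(\I-\Pi_\xi)\cI_\xi\bar\varphi_0=O(|\xi||\bar\varphi_0|)$. Hence
\begin{equation}\label{eq:slave}
\big\|z-(\bQ_\xi c-\cI_\xi c')\big\|_{E^s_k}+\|\varphi-c'\|_{E^{s+1}_k}\lesssim\sr_k\,.
\end{equation}
The critical part solves $c_t=\bD_\xi c+\tQ_\xi g$, so that
\begin{equation}\label{eq:Duh}
\Gamma_\xi c(t)=\eD^{t\bDel_\xi}\Gamma_\xi c(0)+\int_0^t\eD^{(t-\tau)\bDel_\xi}\,\Gamma_\xi\tQ_\xi g(\tau)\,\dD\tau\,.
\end{equation}
Since $\langle g\rangle=\iD\xi\tp\langle\check\cN_f\rangle$, \eqref{eq:key} gives
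\begin{equation}\label{eq:gain}
|\Gamma_\xi\tQ_\xi g|\lesssim|\xi|\,\|\check\cN\|_{H^s}\,.
\end{equation}
From \cond3 and \eqref{eq:c0} we get $\sup_{I_k}|\Gamma_\xi c|\lesssim\sv_k$. The equation for $c$ and Lemma~\ref{l:side}(2) then give
\begin{equation}\label{eq:cH1}
\|\Gamma_\xi c\|_{H^1(I_k)}+\|c'_t\|_{L^2(I_k)}\lesssim\sv_k\,.
\end{equation}
By Lemma~\ref{l:side}(1), the linear map $c\mapsto\bQ_\xi c-\cI_\xi c'$ is $O(|\Gamma_\xi c|)$. So \eqref{eq:slave} and \eqref{eq:cH1} bound $(z,(\nabla+\iD\xi)\varphi,\varphi_t)$ by $\sv_k$.

We superpose these three functions as in \eqref{eq:Bloch}, and set $\phi:=\phi_0+\int_0^t\phi_t$. The result solves \eqref{eq:main}, since that equation only involves derivatives of $\phi$. It is real because the construction commutes with complex conjugation.
\end{proof}

\subsection{Scalar estimates}

For a positive measure $\mu$, let $\|\mu\|_{N,q}$ be the $\ell^q$ norm of $(\mu(Q))_{Q\in\cQ_N}$. For sequences of positive measures, set
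\begin{align*}
\|\sa\|_X&:=\sup_k\,(1+k)^{\frac12}\sa_k(\T)+\sup_N\Big(\sum_{k<N^2}\|\sa_k\|_{N,2}^2\Big)^{\frac12}\,,\\
\|\ssb\|_Y&:=\sup_k\,(1+k)\,\ssb_k(\T)+\sup_N\sum_{k<N^2}\|\ssb_k\|_{N,\infty}\,.
\end{align*}
Convolutions of sequences are taken in $\xi$, at fixed $k$.

\begin{lemma}\label{l:scalar}
For any $\theta>0$,
\begin{enumerate}
\item $\|(\eD^{-\theta k|\xi|^2}\mu)_k\|_X\lesssim[\mu]_*$;
\item $\|\sa*\sa'\|_Y\lesssim\|\sa\|_X\|\sa'\|_X$ and $\|\ssb*\sa\|_Y\lesssim\|\ssb\|_Y\|\sa\|_X$;
\item for $\iota\in\{0,1\}$, $\ \sum_{j\leq k}\int_\T|\xi|^\iota\eD^{-\theta(k-j)|\xi|^2}\dD\ssb_j\lesssim(1+k)^{-\frac\iota2}\|\ssb\|_Y$;
\item $\|(\sum_{j\leq k}\sK_{k-j}\ssb_j)_k\|_X\lesssim\|\ssb\|_Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_k$ be the least dyadic $N$ with $N^2>k$. Then, for any $\theta>0$,
\begin{equation}\label{eq:sumQ}
\sum_{Q\in\cQ_{N_k}}|\xi_Q|^\iota\eD^{-\theta k|\xi_Q|^2}\lesssim(1+k)^{-\frac\iota2}\,.
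\end{equation}
In (1), the bound on the mass follows from \eqref{eq:cube}, \eqref{eq:sumQ} and $\mu(Q)\leq[\mu]_*|\xi_Q|$. The bound on the square sum follows from \eqref{eq:cube} and $\sum_k\eD^{-\theta k|\xi_Q|^2}\lesssim|\xi_Q|^{-2}$.

For (2), we have $(\mu*\mu')(Q)\leq\sum_{Q'}\mu(Q')\mu'(Q-Q')$, and $Q-Q'$ meets only the boundedly many cubes adjacent to the point $\xi_Q-\xi_{Q'}$ on the torus. Thus $\|\mu*\mu'\|_{N,\infty}$ is bounded by a multiple of $\|\mu\|_{N,2}\|\mu'\|_{N,2}$, and by a multiple of $\|\mu\|_{N,\infty}\,\mu'(\T)$. We conclude with the Cauchy--Schwarz inequality in $k$.

In (3), the terms with $j\leq k/2$ are handled by \eqref{eq:cube} and \eqref{eq:sumQ}, since $\sum_{j\leq k}\ssb_j(Q)\leq\|\ssb\|_Y$ for $Q\in\cQ_{N_k}$. The other terms are bounded by a multiple of $\|\ssb\|_Y\sum_{k/2<j\leq k}(1+k-j)^{-\iota/2}(1+j)^{-1}$.

In (4), the part $\eD^{-\theta k}$ of the kernel produces measures of mass $O((1+k)^{-1}\|\ssb\|_Y)$, which is enough. Let $\sa_k$ be the remaining part. Its mass is controlled by (3) with $\iota=1$. For $Q\in\cQ_N$ and $k<N^2$, \eqref{eq:cube} gives
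\[
\sa_k(Q)\lesssim\sum_{j\leq k}|\xi_Q|\,\eD^{-\theta(k-j)|\xi_Q|^2/2}\,\ssb_j(Q)\,.
\]
We square this and sum over $k$, then over $Q$. Using \eqref{eq:cube} again,
\begin{align*}
\sum_{k<N^2}\|\sa_k\|_{N,2}^2
&\lesssim\sum_{Q}\ \sum_{h\leq j<N^2}\eD^{-\theta(j-h)|\xi_Q|^2/2}\,\ssb_h(Q)\,\ssb_j(Q)\\
&\leq\sum_{j<N^2}\|\ssb_j\|_{N,\infty}\sum_{h\leq j}\int_\T\eD^{-\theta(j-h)|\xi|^2/8}\,\dD\ssb_h\ \lesssim\ \|\ssb\|_Y^2\,.
\end{align*}
The last step is (3) with $\iota=0$.
\end{proof}

We now include weights and localization. Set
\[
\|\sa\|_\XX:=\|\varpi\sa\|_X+\sup_k\|\varpi_k\sa_k\|_\cB\,,\qquad
\|\ssb\|_\YY:=\|\varpi\ssb\|_Y+\sup_k\,(1+k)^{\frac12}\|\varpi_k\ssb_k\|_\cB\,.
\]
We write $\|\bu\|_\XX$ and $\|\cN\|_\YY$ for the norms of the corresponding sequences of majorants.

\begin{corollary}\label{c:lin}
In Proposition~\ref{p:lin}, $\|\bu\|_\XX\lesssim\|\sv\|_\XX\lesssim E_0+\|\cN\|_\YY$.
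\end{corollary}

\begin{proof}
We use $\varpi_k\leq\varpi_{k-j}\varpi_j$, and absorb $\varpi_{k-j}$ in $\sK_{k-j}$, and $\varpi_k$ in the first two terms of $\sv_k$, by halving $\theta$. The $X$ bound then follows from Lemma~\ref{l:scalar}(1) and (4), the term $\sK_k\mu$ being a source concentrated at $j=0$. The $\cB$ bound follows from $\|\sK_k\|_{L^\infty}\lesssim(1+k)^{-1/2}$ and $\sum_{j\leq k}(1+k-j)^{-1/2}(1+j)^{-1/2}\lesssim1$.
\end{proof}

\section{Nonlinear stability}\label{s:nl}

\subsection{Nonlinear terms}

\begin{lemma}\label{l:nl}
Let $\cM(x,u)$ be smooth near $u=0$ and periodic in $x$, with $\cM(x,0)=0$. If $p_0=\infty$, assume that it is holomorphic in $u$ on a fixed complex polydisc, smoothly in $x$. Then $\cN[\bu]:=\cM(x,u)\bu$ satisfies, for $\bu$ and $\widetilde\bu$ small in $\XX$,
\[
\|\cN[\bu]-\cN[\widetilde\bu]\|_\YY\lesssim(\|\bu\|_\XX+\|\widetilde\bu\|_\XX)\,\|\bu-\widetilde\bu\|_\XX\,.
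\]
If $p_0<\infty$, then $\cN[\bu]$ is the sum of a polynomial in $\bu$ with periodic coefficients, namely a Taylor polynomial of degree at least three, and of a remainder $R$ such that
\begin{equation}\label{eq:R}
\varpi_k\maj R_k\lesssim(1+k)^{-2}\|\bu\|_\XX^3\,\dD\xi\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider a product of $q\geq2$ factors, of which $q-1$ are components of some $u$ and one is a component of some $\bu$. By \eqref{eq:prod}, submultiplicativity of $\varpi_k$, Lemma~\ref{l:scalar}(2) and the convolution inequality in $\cB$, its $\YY$ norm is at most $C^q$ times the product of the $\XX$ norms. In the holomorphic case, Cauchy's estimates bound the $H^s_\per$ norms of the Taylor coefficients of degree $q$ by $C^q$. Summing the series proves the claim.

If $p_0<\infty$, fix an integer $p>\max(p_0,2)$ and set $q=p+d+5$. We expand $\cM$ with a remainder of order $q$ in $u$. It remains to estimate
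\[
R=\sum_{|\alpha|=q}\mathcal R_\alpha(x,u)\,u^\alpha\,\bu\,,
\]
with $\mathcal R_\alpha$ smooth and periodic in $x$. Let $\sum_y\rho_y=1$, and let $\widetilde\rho\in\cC_c^\infty$ equal $1$ near the support of $\rho$. Let $\lambda_{k,y}$ be the norm of $\widetilde\rho_y(u,\phi_t)$ in $E^s_k\times L^2(I_k;H^s)$. By \eqref{eq:HY},
\[
\|\lambda_k\|_{\ell^p}\lesssim\|\bu\|_\XX\,,\qquad\|\lambda_k\|_{\ell^\infty}\lesssim(1+k)^{-\frac12}\|\bu\|_\XX\,.
\]
For $s>d/2$, the space $H^s(\R^d)$ is an algebra on which smooth functions act in a locally Lipschitz way \cite[Section~2.8]{BCD}. Hence $\|\rho_yR\|_{L^2(I_k;H^s)}\lesssim\lambda_{k,y}^{q+1}$. By \eqref{eq:l1},
\[
\maj R_k\lesssim\|\lambda_k\|_{\ell^p}^p\|\lambda_k\|_{\ell^\infty}^{d+6}\,\dD\xi\lesssim(1+k)^{-\frac{d+6}2}\|\bu\|_\XX^{q+1}\,\dD\xi\,.
\]
This gives \eqref{eq:R}, and so $\|R\|_\YY\lesssim\|\bu\|_\XX^3$. For a difference of two remainders, one of the $q+1$ factors $\lambda_{k,y}$ is replaced by the local norm of $\bu-\widetilde\bu$, and the same H\"older inequality applies.
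\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

The finiteness of $[\mu_*]_*$ forces $\mu_*(\{0\})=0$. The real sources $\cN$ with $\cN_s^{\rm c}=0$ and $\|\cN\|_\YY<\infty$ form a Banach space. To such a source we associate $\bu$ by Proposition~\ref{p:lin}, and then the new source \eqref{eq:N}. Lemma~\ref{l:nl} applies: in the analytic case, $G$ and $f$ extend holomorphically to a complex neighborhood of the compact range of $\uU$. By Corollary~\ref{c:lin} and Lemma~\ref{l:nl}, for small $E_0$ this map is a contraction of the ball of radius $E_0$. Its fixed point gives a global solution of \eqref{eq:main}--\eqref{eq:N} with
\begin{equation}\label{eq:final}
\|\bu\|_\XX\lesssim\|\sv\|_\XX\lesssim E_0\,.
\end{equation}

In particular $\nabla\phi$ is uniformly small, and the regularity required in Subsection~\ref{s:Piola} holds. So $W:=((\uU+Z)/J)\circ\Phi^{-1}$ is a bounded continuous weak solution of the semilinear system \eqref{eq:rd} with datum $W_0$. It is therefore its unique bounded mild solution, and all its derivatives are bounded for $t\geq\frac12$. Since $|V|\lesssim|u|$ pointwise, \eqref{eq:Linf} and (1) follow from \eqref{eq:final}, \eqref{eq:HY} and \eqref{eq:decay}.

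We prove (2). Let $p$ be one of the exponents involved and let $t\in I_k$, $t\geq\frac12$. Set $\epsilon_k:=\|\sv_k\|_{L^{p'}}$. Because $\varphi^\lay$ solves a heat equation and $\chi c'$ is constant in $x$, every spatial derivative of $\nabla\phi(t)$ is $O(\epsilon_k)$ in $L^p$. The same holds for the part of $\phi_t$ that comes from $\chi(\bD_\xi c)'+\varphi^\lay_t$.

The rest of $\phi_t$ is $P(\Div\cN_f+\cN_s)$, where $P$ has Bloch symbol $g\mapsto\chi(\xi)(\tQ_\xi g)'$. This symbol is smooth and compactly supported in $\xi$. So the kernel of $P$ and all its derivatives decay rapidly away from the diagonal. By \eqref{eq:N} and \eqref{eq:HY}, for every $j$ and almost every $t$,
\[
\|P(\Div\cN_f+\cN_s)\|_{W^{j,p}}\lesssim\big\|(\|\rho_y\cN\|_{L^2})_y\big\|_{\ell^p}\lesssim\|u\|_{L^\infty}\big(\epsilon_k+\|\phi_t\|_{L^p}\big)\,.
\]
The norm $\|\phi_t\|_{L^p}$ is finite for almost every $t$ by \eqref{eq:HY}. Taking $j=0$ we absorb it, with a smallness condition that is uniform in $p$ because the constant in the last display is, for $j=0$. Taking $j$ arbitrary then bounds all spatial derivatives of $\phi_t$.

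Finally, subtract the equation for $\uU$ from the equation for $\tW$. For $t\geq\frac12$, $V$ solves a linear parabolic system with scalar principal part. Its coefficients have bounded spatial derivatives of all orders, and its source is linear in $(\nabla\phi,\nabla^2\phi,\phi_t)$ with coefficients of the same kind. Interior energy estimates on $[t-\frac12,t]$ times unit balls, summed in $\ell^p$, bound $\|V(t)\|_{W^{j,p}}$ for $t\geq1$ by the quantities already estimated. \qed

\subsection{Proof of Corollary~\ref{c:crit}}

We bound the frequencies of $\nabla\phi_0$ that lie in $\T$ with $\|\widehat g\|_{L^\infty}\lesssim\|g\|_{L^1}$, and the others with Parseval's identity. This shows that $\maj{(V_0,\nabla\phi_0)}$ is at most $C\mathcal E_0|\xi|^{1-d}$ plus a function of norm $O(\mathcal E_0)$ in $L^2(\T)$. As $d'\leq2$, it is $O(\mathcal E_0)$ in $\cB_d$. Next, $Z_0=J_0V_0+(J_0-1)\uU$ is a polynomial in $(V_0,\nabla\phi_0)$ with periodic coefficients and no constant term. So $\|\mu\|_{\cB_d}\lesssim\mathcal E_0$ by \eqref{eq:prod}. Lemma~\ref{l:embed} concludes the proof. \qed

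\section{Modulational behavior}\label{s:mod}

In this section $p_0=d$, and all measures are absolutely continuous.

\subsection{The modulation system}\label{s:W}

By Lemma~\ref{l:side}(2), the Taylor expansions of the four blocks of $\bD_\xi$ begin with terms of degrees $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. These terms form the symbol of the linearization of the first term on the right of \eqref{eq:W}. We define $\Lambda[\iD\xi]$ as the matrix of the next terms, of degrees $\left(\begin{smallmatrix}2&1\\3&2\end{smallmatrix}\right)$. It has real coefficients in $\iD\xi$.

Let $\bD^W_\zeta$, $\zeta\in\R^d$, be the symbol of the linearization of \eqref{eq:W}, and $\bDel^W_\zeta:=\Gamma_\zeta\bD^W_\zeta\Gamma_\zeta^{-1}$. Then $\bDel^W_\zeta+\gamma|\zeta|^4=\bDel_\zeta+O(|\zeta|^3)$ near $0$. If $\xi_0$ is small enough, independently of $\gamma\geq0$, Duhamel's formula, Gr\"onwall's lemma and \cond3 give
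\begin{equation}\label{eq:DW}
\|\eD^{t\bDel^W_\zeta}\|\lesssim\eD^{-\theta t|\zeta|^2}\,,\qquad\|\eD^{t\bDel^W_\zeta}-\eD^{t\bDel_\zeta}\|\lesssim|\zeta|\,\eD^{-\theta t|\zeta|^2}\,,\qquad|\zeta|\leq\xi_0\,.
\end{equation}
For $|\zeta|\geq\xi_0$ we have $\|\bDel^W_\zeta+\gamma|\zeta|^4\|\lesssim|\zeta|^2$, uniformly in $\gamma$. So $\|\eD^{t\bDel^W_\zeta}\|\leq\eD^{-\gamma t|\zeta|^4/2}$ there once $\gamma$ is large.

Let $c^W$ be the Fourier transform of $(\phi^W,m^W)$, and $\cN^W:=(\Omega_\nl,F_\nl)(\bp^W)$. Then \eqref{eq:W} reads
\begin{equation}\label{eq:DuhW}
\Gamma_\zeta c^W(t)=\eD^{t\bDel^W_\zeta}\Gamma_\zeta c^W(0)+\int_0^t\eD^{(t-\tau)\bDel^W_\zeta}\,\Gamma_\zeta\big(\widehat{\Omega_\nl(\bp^W)},\,\iD\zeta\tp\widehat{F_\nl(\bp^W)}\big)(\tau)\,\dD\tau\,.
\end{equation}
The source is $O(|\zeta|\,|\widehat{\cN^W}|)$, and the datum vanishes for $|\zeta|\geq\xi_0$. For those frequencies, Young's inequality in time shows that $\bp^W$ gains three derivatives on $\cN^W$ in $L^2_t$. The equation then shows that $\bp^W_t$ loses at most one. Their majorant in $E^s_k$ is thus at most $C\sum_{j\leq k}\eD^{-\theta(k-j)}\maj{\cN^W}_j$. For $|\zeta|\leq\xi_0$ we use \eqref{eq:DW}. Altogether the majorant of $\bp^W$ in $E^s_k$ is bounded by a multiple of $\sv^W_k$, defined as in \eqref{eq:v} with $\ssb_j=\maj{\cN^W}_j$.

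Lemma~\ref{l:nl} and its proof apply to $\cN^W$, with $\bp^W$ in the roles of both $u$ and $\bu$. The contraction argument of Section~\ref{s:nl} gives a global solution with $\|\sv^W\|_\XX\lesssim E_0$.

\subsection{Proof of Theorem~\ref{th:mod}}

Set
\[
|\sa|_{q,p}:=\sup_k\,(1+k)^{\frac q2-\frac d{2p}}\|\sa_k\|_{L^{p'}}\,.
\]
We write $\sa=\cO_q$ if $|\sa|_{q,p}\leq C_pE_0$ for all $p\in(d,\infty]$ when $q=1,2$, and for all $p\in[\frac{3d}4,\infty]$ when $q=3$. A function is $\cO_q$ if its majorants are. Young's inequality gives $\cO_1*\cO_1=\cO_2$ and $\cO_1*\cO_3=\cO_3$. It also gives
\begin{equation}\label{eq:Young}
|\sa*\sa'|_{3,p}\leq|\sa|_{1,2p}\,|\sa'|_{2,2p}\,,
\end{equation}
so that $\cO_1*\cO_2=\cO_3$.

By \eqref{eq:decay}, $\sv$ and $\sv^W$ are $\cO_1$, while $|\xi|\sv$ and $|\xi|\sv^W$ are $\cO_2$. By Lemma~\ref{l:nl}, $\cN$ and $\cN^W$ equal their quadratic parts up to $\cO_3$. With $\ssb=\maj\cN$, and since $|\xi|$ is subadditive on the torus, it follows that
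\begin{equation}\label{eq:orders}
\ssb=\cO_2\,,\qquad\sr=\cO_2\,,\qquad|\xi|\,\ssb=\cO_3\,,\qquad|\xi|\,(\sv*\sv)=\cO_3\,.
\end{equation}

We shall need one integration rule: for $\iota\in\{0,1\}$ and $p>d$,
\begin{equation}\label{eq:int}
\Big|\Big(\sum_{j\leq k}|\xi|^\iota\eD^{-\theta(k-j)|\xi|^2}\se_j\Big)_k\Big|_{1+\iota,p}\lesssim|\se|_{3,\frac{3d}4}+|\se|_{3,\infty}\,.
\end{equation}
Indeed, for $j\leq k/2$ we place $\se_j$ in $L^{(3d/4)'}$. H\"older's inequality leads to
\[
(1+k)^{-\frac\iota2-\frac23+\frac d{2p}}\sum_{j\leq k}(1+j)^{-\frac56}\,.
\]
For $j>k/2$ we place $\se_j$ in $L^{p'}$ by interpolation, which leads to
\[
(1+k)^{-\frac32+\frac d{2p}}\sum_{j\leq k}(1+k-j)^{-\frac\iota2}\,.
\]
Both are $O\big((1+k)^{-\frac{1+\iota}2+\frac d{2p}}\big)$.

\medskip\noindent\emph{Step 1: slaving.} Let $\bp(t,\cdot)$ have Fourier transform $\bp_\xi(c(t))$ for $|\xi|\leq\xi_0/2$ and $0$ elsewhere, with $c$ as in Proposition~\ref{p:lin}. Let $\bp^\flat$ be the same truncation of $\bp^W$. By Subsection~\ref{s:W}, $\bp^W-\bp^\flat=\cO_2$.

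Let $\bu_\lin(x,\bp)$ be the part linear in $\bp$ of the value of $\bu$ on the wave with parameter $\bp$. Its components are $(\cZ_\lin,\kappa)$, $(\nabla_x\cZ_\lin,0)$ and $\Omega_\lin$. We claim that
\begin{equation}\label{eq:step1}
\bu-\bu_\lin(\cdot,\bp)=\cO_2\,,
\end{equation}
where the $u$ components are measured in $\cC(I_k;H^s)$ and the others in $L^2(I_k;H^s)$. For $|\xi|\leq\xi_0/2$, the majorant of the difference is $O(|\xi|\sv+\sr)$. This follows from \eqref{eq:slave}, \eqref{eq:cH1}, Lemma~\ref{l:side}(1)--(2) and the equation $c_t=\bD_\xi c+\tQ_\xi g$. For the other $\xi$ we simply have $\sv\lesssim|\xi|\sv$.

\medskip\noindent\emph{Step 2: reduction of the nonlinear terms.} Let the index $\qd$ denote quadratic Taylor terms in $\bp$. The quadratic part of $\cN$, evaluated at $\bu_\lin(x,\bp)$, is $\cN^\bp_\qd(x)$. So \eqref{eq:step1} gives $\cN=\cN^{\bp(t,x)}_\qd(x)+\cO_3$.

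The main term is a sum of periodic functions multiplied by quadratic monomials in $\bp(t,x)$, and these monomials have their frequencies in $\T$. Its Bloch transform is therefore obtained by taking the Fourier transforms of the monomials. We apply to it the quadratic part of Lemma~\ref{l:side}(4), and we apply \eqref{eq:gain} to the remainder. With \eqref{eq:orders}, this yields for $|\xi|\leq\xi_0/2$
\[
\Gamma_\xi\tQ_\xi g=\Gamma_\xi\big(\widehat{\Omega_\qd(\bp)},\,\iD\xi\tp\widehat{F_\qd(\bp)}\big)+|\xi|\,\cO_3\,.
\]
The source in \eqref{eq:DuhW} has the same form, with $\bp^\flat$ in place of $\bp$.

\medskip\noindent\emph{Step 3: comparison.} Let $\sd_k:=\sup_{I_k}|\Gamma_\xi(c-c^W)|$ for $|\xi|\leq\xi_0/2$, and $\sd_k:=0$ elsewhere. It majorizes $\bp-\bp^\flat$, up to a constant. We subtract \eqref{eq:DuhW} from \eqref{eq:Duh}. The data differ by $O(|\xi|\mu)$, by \eqref{eq:c0}. Replacing one semigroup by the other costs a factor $|\xi|$, by \eqref{eq:DW}, and $|\xi|\ssb=\cO_3$. Hence, for some $\se=\cO_3$,
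\begin{equation}\label{eq:d}
\sd_k\lesssim|\xi|\,\eD^{-\theta k|\xi|^2}\mu+\sum_{j\leq k}|\xi|\,\eD^{-\theta(k-j)|\xi|^2}\big(\se_j+(\sv_j+\sv^W_j)*\sd_j\big)\,.
\end{equation}
The first term is $\cO_2$ by \eqref{eq:decay}. Set $\delta:=|\sd|_{2,3d/2}+|\sd|_{2,\infty}$, with suprema restricted to a finite range $k\leq k_0$, so that $\delta<\infty$. Then \eqref{eq:Young} and \eqref{eq:int} give $\delta\lesssim E_0+E_0\delta$. For small $E_0$ we get $\delta\lesssim E_0$, uniformly in $k_0$. The last factor in \eqref{eq:d} is then $\cO_3$, and \eqref{eq:int} gives $\sd=\cO_2$.

Therefore $\bp-\bp^W=\cO_2$. With \eqref{eq:step1}, $Z-\cZ_\lin(\bp^W)$ and $\nabla\phi-\nabla\phi^W$ are $\cO_2$. Pointwise,
\[
|W\circ\Phi-U^{\bp^W}|\lesssim|Z-\cZ_\lin(\bp^W)|+|\nabla\phi-\nabla\phi^W|+|\bp^W|^2\,.
\]
The first estimate of the theorem now follows from \eqref{eq:HY}.

For the second, divide \eqref{eq:d} by $|\xi|$ and use \eqref{eq:int} with $\iota=0$. This shows that $c'-(c^W)'=\cO_1$ on $\{|\xi|\leq\xi_0/2\}$. The remaining parts of $\phi-\phi^W$ are $\varphi^\lay$ and frequencies of size at least $\xi_0/2$. They are majorized by $\sv+\sv^W=\cO_1$. We conclude with \eqref{eq:HY}. \qed

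\section{Optimality}\label{s:opt}

\subsection{An explicit stable wave}

Consider, as a real system for $a,z\in\C$, $b\in\C^d$, $\varrho\in\R$, $v\in\R^d$ and $A_1,\dots,A_d\in\C$,
\begin{equation}\label{eq:ex}
\begin{aligned}
a_t&=\Delta a\,,&b_t&=\Delta b+\nabla(b\tp b+a^2)\,,\\
\varrho_t&=\Delta\varrho+\Div v\,,&v_t&=\Delta v+\nabla\varrho\,,\\
z_t&=\Delta z+\partial_1a-z\,,\qquad&\partial_tA_\ell&=\Delta A_\ell+4\pi^2(5-4|A_\ell|^2)A_\ell\,.
\end{aligned}
\end{equation}
The conserved quantities are $(a,b,\varrho,v)$. The wave is $A_\ell=\eD^{2\pi\iD x_\ell}$, with all other components equal to zero, $\uK=\I$ and $\uc=0$.

Write $A_\ell=\eD^{2\pi\iD x_\ell}(1+\alpha_\ell+\iD\beta_\ell)$. The linearized system then has constant coefficients and decouples into blocks. At the frequency $\zeta\in\xi+2\pi\Z^d$, the block of $(\alpha_\ell,\beta_\ell)$ is Hermitian, with eigenvalues
\[
-|\zeta|^2-16\pi^2\pm\sqrt{(16\pi^2)^2+16\pi^2\zeta_\ell^2}\ \leq\ -\tfrac12|\zeta|^2\,.
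\]
The block of $(a,z)$ is triangular, with eigenvalues $-|\zeta|^2$ and $-|\zeta|^2-1$. The blocks of $b$ and $(\varrho,v)$ equal $-|\zeta|^2$ plus a skew-Hermitian matrix. So \cond1 and \cond2 hold. In a basis adapted to the blocks, $\bD_\xi$ commutes with $\Gamma_\xi$ and its Hermitian part is at most $-\frac12|\xi|^2$. So \cond3 holds.

We shall use the Cole--Hopf transform. Let $\psi$ solve $\psi_t=\Delta\psi+a^2\psi$, and be either periodic or convergent to $1$ at spatial infinity. As long as $\psi$ does not vanish, $b=\nabla\psi/\psi$ is a bounded solution of the $b$ equation. Suppose that $\psi$ vanishes somewhere for the first time at $T>0$, and that $\psi(T)\not\equiv0$. Then $b$ blows up at time $T$, since otherwise $|\nabla\psi(T)|\lesssim|\psi(T)|$ would force $\psi(T)\equiv0$.

\subsection{Proof of Theorem~\ref{th:opt}}

Components that are not mentioned are left unperturbed at $t=0$.

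\medskip\noindent\emph{Part (1).} We construct a datum with $\mu(Q)\lesssim\lambda(Q)$. This suffices, since $\lambda$ may be divided by a constant. Let $\sigma_N^2:=\sum_{Q\in\cQ_N}\lambda(Q)^2/|\xi_Q|^2$, and let $N$ be the first scale at which $\sigma_N>C_0$. The measure $\lambda^N:=\sum_{Q\in\cQ_N}\lambda(Q)\delta_{\xi_Q}$ satisfies $[\lambda^N]_*\leq2\sigma_N$. At coarser scales this follows from the choice of $N$, and at finer scales from \eqref{eq:cube}.

The function $\alpha_0:=\sum_Q\lambda(Q)\eD^{\iD\xi_Q\cdot x}$ is real and $4N$-periodic. We take $a(0)=\eD^{\iD\eta x_1}\alpha_0$ and $\psi(0)=1$, where $\eta>0$ is small and $\pi/\eta\in4N\Z$. Then $\mu(Q)\lesssim\lambda(Q)$ for $Q\in\cQ_N$. Write $a=\eD^{\iD\eta x_1}\alpha^\eta$. The Duhamel series of $\psi$ is
\[
\psi=\sum_{j\geq0}\eD^{2\iD j\eta x_1}\psi^\eta_j\,,\qquad\psi_0^\eta=1\,,\qquad
\psi^\eta_j(t)=\int_0^t\eD^{(t-\tau)\Delta_{2j\eta e_1}}\big((\alpha^\eta)^2\psi^\eta_{j-1}\big)(\tau)\,\dD\tau\,,
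\]
where $\Delta_\xi=\eD^{-\iD\xi\cdot x}\Delta\,\eD^{\iD\xi\cdot x}$. Each $\psi^\eta_j$ is a $4N$-periodic trigonometric polynomial with nonnegative coefficients, whose spectrum lies in a finite set independent of $\eta$ and $t$. In particular $\psi(t,0)\geq1$.

The sum of the coefficients of $\alpha^\eta$ decays exponentially in time, uniformly for small $\eta$. So the sum of the coefficients of $\psi^\eta_j$ is at most $M^j/j!$, with $M$ independent of $\eta$ and $t$. Fix $\omega>0$, take $t=\omega/(4\eta^2)$ and let $\eta\to0$. By dominated convergence, the nonzero modes of $\psi_j^\eta(t)$ tend to $0$. Its mean tends to $c_j\eD^{-j^2\omega}$, where $c_j$ is the limit at $t=\infty$ of the mean of $\psi^0_j$. Hence, uniformly in $x$,
\begin{equation}\label{eq:psi}
\psi\Big(\frac\omega{4\eta^2},x\Big)=1+\sum_{j\geq1}c_j\,\eD^{-j^2\omega}\eD^{2\iD j\eta x_1}+o(1)\,.
\end{equation}

Direct computation gives $c_1=\sigma_N^2/2$. Since $(\alpha^0)^2\geq0$, induction gives $0\leq\psi^0_j\leq S^j$, with $S:=\sup_{t,x}\psi_1^0$. Let $\sa_k=\eD^{-k|\xi|^2}\lambda^N$. Then Lemma~\ref{l:scalar}(3) with $\iota=0$, followed by (2) and (1), gives
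\[
S\lesssim\|\sa*\sa\|_Y\lesssim[\lambda^N]_*^2\,.
\]
So $0\leq c_j\leq(C_1c_1)^j$, with $C_1$ depending only on $d$.

Choose $\omega$ such that $c_1\eD^{-\omega}=3$. If $C_0$ is large, then $\omega$ is large and
\[
\sum_{j\geq2}c_j\eD^{-j^2\omega}\leq\sum_{j\geq2}(3C_1\eD^{-\omega})^j\leq1\,.
\]
For small $\eta$, \eqref{eq:psi} then gives $|\psi-3\eD^{2\iD\eta x_1}|<3$ at time $\omega/(4\eta^2)$. The closed curve $x_1\in[0,\pi/\eta]\mapsto\psi(t,x_1,0,\dots,0)$ thus winds once around the origin at that time, whereas it is constant at $t=0$. So $\psi$ vanishes in between, and $b$ blows up.

\medskip\noindent\emph{Part (2).} Take $a=0$ and $\psi(0)=\eD^{\zeta h}$, with $h\in\cC_c^\infty$ real and nonzero, and $\zeta\in\C$. The map $\zeta\mapsto\psi(1,0)$ is the moment generating function of $h$ under a Gaussian measure. It is entire and of exponential type. If it had no zero, Hadamard's theorem would make it the exponential of a linear function, and $h$ would have variance zero. So some $b_0=\zeta\nabla h$ leads to blow-up. By scaling, so does $\delta\,b_0(\delta\,\cdot)$, whose norm in $W^{j,p}$ is $O(\delta^{1-d/p})$ as $\delta\to0$.

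\medskip\noindent\emph{Part (3).} Take $\widehat a(0)=\eps\chi(\xi)|\xi|^{1-d}$, so that $E_0\lesssim\eps$. Then $z=(1-\eD^{-t})\partial_1a$. As $t\to\infty$, $t^{1/2}a(t,\sqrt t\,\cdot)$ converges uniformly, together with its gradient, to the function whose Fourier transform is $\eps|\xi|^{1-d}\eD^{-|\xi|^2}$. For large $t$, therefore,
\[
\|a(t)\|_{L^p}\gtrsim\eps\,t^{-\frac12+\frac d{2p}}\,,\qquad\|z(t)\|_{L^p}\gtrsim\eps\,t^{-1+\frac d{2p}}\,.
\]
These bounds survive composition with $\Phi$. The reference wave has $a=0$. Every periodic traveling wave of \eqref{eq:ex} has constant $a$, hence $z=0$. The claim follows.

\medskip\noindent\emph{Part (4).} Take $v(0)=\nabla h$, where $h=\chi(-\iD\nabla)h_1$ and $h_1\in L^\infty$. Then
\[
\widehat\varrho(t)=-|\xi|\sin(t|\xi|)\,\eD^{-t|\xi|^2}\chi(\xi)\,\widehat{h_1}\,.
\]
By scaling, the norm of the operator $h_1\mapsto t^{1/2}\varrho(t)$ on $L^\infty$ is $\|k_t\|_{L^1}$, where $k_t$ is the convolution kernel of the multiplier $|\zeta|\sin(\sqrt t\,|\zeta|)\,\eD^{-|\zeta|^2}\chi(\zeta/\sqrt t)$. As $t\to\infty$, $\|k_t\|_{L^2}$ has a positive limit. On the other hand $\|k_t\|_{L^\infty}\to0$, by the dispersive estimate for the wave equation in dimension $d\geq2$ and the density of $\cC_c^\infty(\R^d\setminus\{0\})$ in $L^1$. Hence
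\[
\|k_t\|_{L^1}\geq\|k_t\|_{L^2}^2/\|k_t\|_{L^\infty}\longrightarrow\infty\,.
\]
By the uniform boundedness principle, $\sup_t t^{1/2}\|\varrho(t)\|_{L^\infty}=\infty$ for some $h_1$, and then for all its nonzero multiples. Since no change of variables alters $\|\varrho(t)\|_{L^\infty}$, this contradicts the rate in \eqref{eq:Linf}. \qed

\end{document}
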